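\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\newcommand{\rel}{{\tt rel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}
{\LARGE \bf Thermodynamics of the scalar radiation \\
around reflecting bodies of arbitrary shape}
\\
\vspace{0.8cm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{0.6cm}

\begin{abstract}
The internal energy of hot massless scalar radiation can be obtained locally, by integrating the energy density, or globally, from the free energy. For a plane wall in $N$-dimensional Minkowski spacetime, the local result is known to depend on the curvature coupling parameter $\xi$ when $N=2$ and not when $N>2$. Here the difference between the two procedures is determined exactly for a bounded body of arbitrary shape, placed in an arbitrary open cavity, in every dimension and at every temperature. The walls may be Dirichlet, Neumann, repulsive Robin or soft. The difference is $(1/2-2\xi)(\nu_0-\nu_1)k_BT$, where $\nu_0$ and $\nu_1$ count the connected regions of infinite volume in which Brownian motion is recurrent, without and with the body. The dependence on $\xi$ is therefore not peculiar to $N=2$. A Dirichlet body of any shape and size produces the term $-2\xi k_BT$ when $N=3$. It does so also when $N=4$ if it lies in a Neumann pipe or between Neumann plates. No such term arises for a bounded body in otherwise empty Minkowski spacetime with $N\geq4$. The plane wall results follow as special cases.
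\end{abstract}

\vspace{0.3cm}
\noindent\emph{Keywords:} hot scalar radiation, boundaries, curvature coupling, recurrence

\section{Introduction}
\label{int}

Scalar radiation is the simplest system for which one can ask how much energy a reflecting wall adds to a blackbody. The question can be answered in two ways. In the global procedure one finds the Helmholtz free energy $F$ from the normal modes and uses
\begin{equation}
U=\frac{\partial(\beta F)}{\partial\beta},\qquad \beta:=\frac{1}{k_BT}.
\label{fu}
\end{equation}
In the local procedure one integrates the ensemble average $\langle T^{00}\rangle$ over space. In flat spacetime the modes do not involve the curvature coupling parameter $\xi$, and $\langle T^{00}\rangle$ involves it only through the divergence $-\xi\Delta\langle\phi^2\rangle$. The two procedures are thus expected to agree.

Moreira \cite{mor18} tested this expectation for a single plane wall in $N$-dimensional Minkowski spacetime. It holds when $N>2$. When $N=2$, however, the local procedure corrects the Planckian energy on each side of the wall by
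\begin{equation}
U_{\tt mixed}=\mp\xi k_BT,
\label{moreira}
\end{equation}
with the upper sign for Dirichlet and the lower sign for Neumann, as throughout this text. That paper left the origin of this term as a puzzle.

The aim here is to find the discrepancy between the two procedures for general geometries, where the modes are not known. A bounded body is placed in a cavity, which may extend to infinity in any manner. Let $U_{\tt local}$ and $U_{\tt global}$ be the resulting changes in the thermal energy according to each procedure. It will be proved that both exist and that
\begin{equation}
U_{\tt local}=U_{\tt global}+\left(\frac12-2\xi\right)(\nu_0-\nu_1)\,k_BT .
\label{announce}
\end{equation}
The integers $\nu_0$ and $\nu_1$ count the recurrent components of infinite volume of the cavity, without and with the body. Roughly, a region is recurrent if a Brownian particle in it is never absorbed and keeps returning to where it started.

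Some earlier work should be recalled. The global procedure with boundaries is developed in refs.~\cite{dow78,amb83}, and the thermal energy density near a wall in ref.~\cite{ken80}. Far from a plane wall the correction to the blackbody behaviour is linear in $T$ \cite{del15}, a feature which reappears below as the dominance of the zero Matsubara frequency. The cancellation of $\xi$ in total energies, the surface energy that it requires on Robin walls, and the special role of $\xi=1/4$ are discussed in refs.~\cite{rom02,ful03}. The sequel \cite{mor20} to ref.~\cite{mor18} treats the circle and the interval, again with $N=2$. For compact Dirichlet obstacles at zero temperature, ref.~\cite{fan21} proves that local and global methods give the same forces. Ref.~\cite{fer26} obtains the global thermodynamics of point obstacles when $N=4$.

The mechanism behind eq.~(\ref{announce}) is related to that of the anomalous Witten index and of relative index theorems \cite{bol87,bor88}, where a continuous spectrum spoils the pairing of the modes of two partner operators. Those theorems are not used here. The derivation needs neither scattering theory nor any assumption on the shape of the cavity at infinity.

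Section \ref{stress} defines the thermal energy density and estimates it near the body and far from it. Section \ref{energy} derives eq.~(\ref{announce}) and applies it to $N=2$ and $N>2$. Section \ref{other} deals with the heat capacity, free energy, entropy and stresses, and section \ref{conclusion} concludes. (From now on $k_B=\hbar=c=1$, and $T>0$ is fixed.)

\section{Stress-energy-momentum tensor ensemble average}
\label{stress}

\subsection{Review}
\label{review}

Spacetime is $\mathbb{R}\times\Sigma$, with metric $dt^2-ds^2_\Sigma$. The cavity $\Sigma$ is an $(N-1)$-dimensional Riemannian manifold whose boundary, if any, is locally Lipschitz. It has finitely many connected components $\Omega$, and its closed bounded sets are compact. The main examples are flat, namely Euclidean regions and their products with tori. A thin Neumann or Robin partition is described by cutting $\Sigma$ along it.

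The Dirichlet condition is imposed on an arbitrary closed set $D\subset\Sigma$. On the rest of the boundary one takes $\partial_n\phi+\gamma\phi=0$, with outward normal and $\gamma\geq0$, so that $\gamma=0$ is the Neumann condition. Soft walls are described by a potential $V\geq0$. Both $\gamma$ and $V$ are locally bounded. (If $\Sigma$ is curved, the curvature term of the field equation is understood to be part of $V$.) With $d\mu:=V\,dx+\gamma\,dS$, define for real functions
\begin{equation}
\cE_\kappa[u](B):=\int_B\left(|\nabla u|^2+\kappa^2u^2\right)dx+\int_Bu^2\,d\mu,
\qquad a_\kappa(u):=\cE_\kappa[u](\Sigma).
\label{form}
\end{equation}
The associated bilinear form is $a_\kappa(u,v)$. Let $\cV$ be the completion, in the norm $a_1^{1/2}$, of the compactly supported Lipschitz functions that vanish near $D$. The form $a_0$ on $\cV$ defines a self-adjoint operator $H\geq0$ in $L^2(\Sigma\setminus D)$, whose scalar product is $\langle\cdot,\cdot\rangle$. Functions are extended by zero to $D$, and $G^\kappa:=(H+\kappa^2)^{-1}$.

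A field of mass $m$ has energy density \cite{dav82}
\begin{equation}
T^{00}=\frac12\left[\dot\phi^2+|\nabla\phi|^2+(V+m^2)\phi^2\right]-\xi\Delta\phi^2 .
\label{t00}
\end{equation}
Only the thermal part of its average will be considered, i.e., the average at temperature $T$ minus the vacuum average. This is $\rho_{\tt mixed}+\rho_{\tt thermal}$ in the notation of ref.~\cite{mor18}. Introduce the positive decreasing functions
\begin{equation}
f(\lambda):=\frac{\sqrt\lambda}{e^{\beta\sqrt\lambda}-1},\qquad f(0):=T,\qquad g(\lambda):=\frac{f(\lambda)}{\lambda}.
\label{fg}
\end{equation}
For $m>0$ and an orthonormal basis $\{e_k\}$ of $L^2$, the Bose mode sums are
\begin{equation}
K^m(B):=\Tr\left[1_Bf(H+m^2)1_B\right],\qquad
W^m(B):=\sum_k\cE_m\left[g(H+m^2)^{1/2}e_k\right](B).
\label{kw}
\end{equation}
The density of $K^m$ is $\langle\dot\phi^2\rangle$, and the bulk density of $W^m$ is $\langle|\nabla\phi|^2+(V+m^2)\phi^2\rangle$. By the field equation, $\Delta\langle\phi^2\rangle$ is twice the bulk density of $W^m-K^m$. The thermal energy in a region $B$ is therefore
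\begin{equation}
U^m(B)=K^m(B)+\left(\frac12-2\xi\right)\left[W^m(B)-K^m(B)\right].
\label{ub}
\end{equation}
On a Robin wall, eq.~(\ref{ub}) includes the known surface energy $(1/2-2\xi)\gamma\langle\phi^2\rangle$ \cite{rom02,ful03}. Dirichlet and Neumann walls carry no surface term.

In each component $\Omega$ fix a smooth function $b_\Omega\geq0$ of compact support and unit integral. Let $B$ be bounded, and let $B'$ be a bounded neighbourhood of its closure. The following standard facts will be used, together with Rellich's compactness theorem on bounded regions.

\begin{itemize}
\item[(i)] Poincar\'e's inequality:
$\|u-\langle b_\Omega,u\rangle\|_{L^2(B\cap\Omega)}\leq C\|\nabla u\|_{L^2(\Omega)}$.

\item[(ii)] Moser's estimate: if $(H+\kappa^2)u=0$ weakly in $B'$, then $\sup_B|u|\leq C\|u\|_{L^2(B')}$. Indeed $|u|$ is a subsolution for the Neumann Laplacian, so that Theorem 8.17 of ref.~\cite{gil01} applies after flattening the boundary and reflecting across it.

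\item[(iii)] Bessel's inequality: if a linear map $Z$ on a Hilbert space obeys $\sup_B|Zu|\leq M\|u\|$, then $\sum_k(Zu_k)^2\leq M^2$ almost everywhere in $B$, for every orthonormal family $\{u_k\}$.
\end{itemize}
Suprema are essential suprema. The constants in (i) and (ii) do not depend on $\kappa$, $D$ or $\mu$. Below, $C$ denotes constants that may also depend on $T$.

Finally, consider
\begin{equation}
c_\Omega(\kappa):=\langle b_\Omega,G^\kappa b_\Omega\rangle=\sup_{u\in\cV}\frac{\langle b_\Omega,u\rangle^2}{a_\kappa(u)},
\label{comega}
\end{equation}
which increases as $\kappa$ decreases. The component $\Omega$ is called \emph{recurrent} if $c_\Omega(\kappa)\to\infty$ as $\kappa\to0$, and \emph{transient} otherwise. This is the usual Green function criterion for Brownian motion, here reflected at the boundary and absorbed by $D$ and $\mu$ \cite{gri99}.

By eq.~(\ref{comega}), $\Omega$ is recurrent exactly when there are $w_n\in\cV$, supported in $\Omega$, with $\langle b_\Omega,w_n\rangle=1$ and $a_0(w_n)\to0$. By (i), such $w_n$ tend to $1$ in the Sobolev space $H^1$ on bounded parts of $\Omega$. Hence the choice of $b_\Omega$ is immaterial. It also follows that in a recurrent component $\mu=0$ and every compactly supported Lipschitz function belongs to $\cV$, i.e., $D$ has zero capacity there. The kernel of $H$ is spanned by the constants on the recurrent components of finite volume. The integer that matters in what follows is
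\begin{equation}
\nu:=\mbox{number of recurrent components of infinite volume}.
\label{nu}
\end{equation}

\subsection{Energy in a bounded region}
\label{bounded}

One must first check that eq.~(\ref{ub}) is finite up to the walls and has a massless limit. This needs an argument, since $\langle\phi^2\rangle$ itself diverges as $m\to0$ in a recurrent component.

Let $P_\Lambda$ be the spectral projector of $H$ on $[0,\Lambda^2]$, take $\Lambda\geq1$, and let $u=P_\Lambda u$. Following a familiar device \cite{jer99}, note that $v(x,s):=\cosh(s\sqrt H)u$ solves $(H-\partial_s^2)v=0$ on $\Sigma\times\mathbb{R}$. For $|s|<\delta:=\beta/16$ one has $\|v\|\leq e^{\delta\Lambda}\|u\|$ and $\|v-u\|\leq\delta e^{\delta\Lambda}a_0(u)^{1/2}$. Applying (ii) on $\Sigma\times\mathbb{R}$, and also (i) for the second line, gives
\begin{align}
\sup_B|u|&\leq Ce^{\delta\Lambda}\|u\|,
\label{sup1}\\
\sup_B|u|&\leq Ce^{\delta\Lambda}a_0(u)^{1/2}\quad\mbox{if all }\langle b_\Omega,u\rangle=0 .
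\label{sup2}
\end{align}

If $\chi$ is a compactly supported Lipschitz function equal to $1$ near $B$, then
\begin{equation}
\cE_m[u](B)\leq a_m(\chi u)=\langle(H+m^2)u,\chi^2u\rangle+\int|\nabla\chi|^2u^2dx .
\label{cacc}
\end{equation}
Choose an $a_m$-orthonormal basis $\{u_k\}$ of the range of $P_\Lambda$ such that all but at most one vector per component satisfy the constraint in eq.~(\ref{sup2}). Each exceptional vector has $\cE_m[u_k](B)\leq1$. For the others, eq.~(\ref{sup2}) and (iii) give $\sum_ku_k^2\leq Ce^{2\delta\Lambda}$ on the support of $\chi$. Since $\|(H+m^2)u\|\leq(\Lambda+m)a_m(u)^{1/2}$, eq.~(\ref{sup1}) and (iii) give also $\sum_k[(H+m^2)u_k]^2\leq C(\Lambda+m)^2e^{2\delta\Lambda}$ there. Summing eq.~(\ref{cacc}) with the Cauchy--Schwarz inequality yields the second of the bounds
\begin{equation}
\Tr[1_BP_\Lambda1_B]\leq Ce^{2\delta\Lambda},\qquad
\sum_k\cE_m[u_k](B)\leq C(\Lambda+m)e^{2\delta\Lambda}.
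\label{weyl}
\end{equation}
The first follows directly from eq.~(\ref{sup1}) and (iii).

Now split the spectrum into the shells $n\leq\sqrt\lambda<n+1$, where $f(\lambda+m^2)\leq Te^{-\beta(n+m)/4}$. Since $g(H+m^2)=f(H+m^2)G^m$, eq.~(\ref{weyl}) leads to
\begin{equation}
K^m(B)+W^m(B)\leq C(1+m)e^{-\beta m/4},\qquad m>0 .
\label{localbound}
\end{equation}

As $m$ decreases to zero, $K^m(B)$ increases to $K^0(B):=\Tr[1_Bf(H)1_B]$. The part of $W^m(B)$ coming from $\cE_0$ increases too, and it converges by eq.~(\ref{localbound}). The remaining part is $\Tr[1_B\,m^2g(H+m^2)1_B]$. Because $m^2g(\lambda+m^2)\leq f(\lambda)$, dominated convergence shows that it tends to $T\Tr[1_BP_01_B]$, where $P_0$ projects on the kernel of $H$.

The limits $K^0$, $W^0$ and $U^0$ thus exist on all bounded sets, and they define the massless densities. When $H$ has no kernel these are the ordinary massless mode sums. Otherwise each normalizable constant mode is assigned its equipartition energy $T$.

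\subsection{$\langle T^{00}\rangle$ in the presence of a reflecting body}
\label{body}

Consider two cavities, $\Sigma_0$ without the body and $\Sigma_1$ with it. Each has a compact core, and their exteriors are identified by an isometry that preserves $D$, $\mu$ and the distance $r$ to the core. Inside the cores they may differ in any way. The cores are taken large enough to contain the supports of all the $b_\Omega$. For any quantity $Y$ write $Y_\rel:=Y_1-Y_0$; the label of the cavity is omitted in statements valid for both. In particular, define
\begin{equation}
X^m:=(W^m-K^m)_\rel,\qquad\mbox{so that}\qquad
U^m_\rel=K^m_\rel+\left(\frac12-2\xi\right)X^m .
\label{x}
\end{equation}

Let $\cV_{\tt ext}$ be the closure of the elements of $\cV$ with compact support in $\{r>0\}$. This space is common to both cavities. For $\kappa>0$ let $\cH^\kappa$ be its $a_\kappa$-orthogonal complement in $\cV$, so that $\cH^\kappa$ consists of weak solutions of $(H+\kappa^2)h=0$ in the exterior. With an $a_\kappa$-orthonormal basis $\{h_k\}$ of $\cH^\kappa$, set
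\begin{equation}
s^\kappa(x):=\sum_kh_k(x)^2,\qquad \sigma^\kappa(B):=\sum_k\cE_\kappa[h_k](B).
\label{sigma}
\end{equation}
The kernel of $G^\kappa$ is the sum of $u(x)u(x')$ over any $a_\kappa$-orthonormal basis of $\cV$. The contribution of $\cV_{\tt ext}$ cancels between the two cavities, and so in the exterior
\begin{equation}
G^\kappa_\rel(x,x')=\Big(\sum_kh_k(x)h_k(x')\Big)_\rel .
\label{grel}
\end{equation}

Let $\eta$ be a bounded Lipschitz function that vanishes near the core. For $h\in\cH^\kappa$ and $v\in\cV$ one has $a_\kappa(h,\eta v)=0$. Hence
\begin{equation}
a_\kappa(\eta h,v)=\int\nabla\eta\cdot(h\nabla v-v\nabla h)\,dx,\qquad
a_\kappa(\eta h)=\int|\nabla\eta|^2h^2dx ,
\label{ims}
\end{equation}
the second equality being the standard localization formula.

Since $a_\kappa(G^\kappa b_\Omega,v)=\langle b_\Omega,v\rangle$, the functions
\begin{equation}
\psi_\Omega:=\frac{G^\kappa b_\Omega}{\sqrt{c_\Omega(\kappa)}}
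\label{psi}
\end{equation}
are orthonormal elements of $\cH^\kappa$. (One omits $\psi_\Omega$ if $c_\Omega=0$.) They will be taken as the first basis vectors. The remaining ones satisfy $\langle b_\Omega,h_k\rangle=0$ for all $\Omega$, and sums over these alone will carry a tilde. By (i), (ii) and (iii),
\begin{equation}
\tilde s^\kappa\leq C\quad\mbox{on}\quad A:=\{1\leq r\leq4\},\qquad\mbox{for all }\kappa>0 .
\label{shell}
\end{equation}

Take in eq.~(\ref{ims}) a function $\eta$ rising linearly from $0$ at $r=2$ to $1$ at $r=3$. Then eq.~(\ref{shell}) gives $\tilde\sigma^\kappa(r>3)\leq C$. Each $\psi_\Omega$ adds at most $1$, so $\sigma^\kappa(r>3)\leq C$. Taking instead $\eta$ to rise between $R/2$ and $R$, with $R\geq6$, gives
\[
\sigma^\kappa(r>R)\leq\frac{4}{R^2}\int_{r>R/2}s^\kappa dx\leq\frac{4}{(\kappa R)^2}\,\sigma^\kappa(r>R/2).
\]
Iterating, for every integer $p\geq1$,
\begin{equation}
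\sigma^\kappa(r>R)\leq C_p(1+\kappa R)^{-2p},\qquad R\geq3\cdot2^p,\quad\kappa>0 .
\label{tail}
\end{equation}
The constants $C_p$ do not depend on $D$ or $\mu$.

Temperature enters through the Matsubara sum minus its vacuum value,
\[
\cM\,Y(\omega):=T\sum_{n=-\infty}^\infty Y(2\pi nT)-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,Y(\omega).
\]
With $m>0$ and $\kappa:=\sqrt{m^2+\omega^2}$, one has
\begin{equation}
g(\lambda+m^2)=\cM\,\frac{1}{\lambda+\kappa^2},\qquad
f(\lambda+m^2)=-\cM\,\frac{\omega^2}{\lambda+\kappa^2}.
\label{matsubara}
\end{equation}
In the second formula the sum is cut at $|n|\leq n_0$ and the integral at $|\omega|\leq2\pi T(n_0+1/2)$, and then $n_0\to\infty$. With these cutoffs $\cM\,1=0$, so the second formula follows from the first. The cut expressions for $f$ are bounded uniformly in $\lambda$. Thus eq.~(\ref{matsubara}) holds with $H$ in place of $\lambda$, in the sense of quadratic forms.

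Now subtract the two cavities, use eq.~(\ref{grel}), and restrict to a bounded set $B\subset\{r>6\}$. Each frequency contributes a difference of two positive operators, whose traces are controlled by $\sigma^\kappa(B)$. By eq.~(\ref{tail}), the sum and the integral converge in trace norm. Traces can therefore be taken term by term, for any quadratic expression in the field and its gradient with bounded coefficients supported in $B$. Since $\cE_m[h]+\omega^2h^2dx=\cE_\kappa[h]$, it follows that
\begin{equation}
K^m_\rel(B)=-\cM\,\omega^2\!\int_Bs^\kappa_\rel\,dx,\qquad
X^m(B)=\cM\,\sigma^\kappa_\rel(B).
\label{far}
\end{equation}

The term $n=0$ is absent from $K^m_\rel$, while in $X^m$ it equals $T\sigma^m_\rel$. All other terms are bounded by means of $\omega^2\int_Bs^\kappa dx\leq\sigma^\kappa(B)$ and eq.~(\ref{tail}) with $p=1$. Writing $|\cdot|$ for the total variation, one obtains
\begin{equation}
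|K^m_\rel|(r>R)\leq\frac CR,\qquad
|X^m-T\sigma^m_\rel|(r>R)\leq\frac CR,\qquad R\geq6,
\label{uniform}
\end{equation}
where $C$ does not depend on $m$, $R$, $D$ or $\mu$. In particular $|X^m|(r>6)\leq C$. This bound and the first one in eq.~(\ref{uniform}) persist at $m=0$, by the convergence on bounded sets shown in section \ref{bounded}. The change in the energy density caused by the body is therefore absolutely integrable for all $m\geq0$.

\section{Internal energy}
\label{energy}

The local procedure gives $U_{\tt local}:=U^0_\rel(\Sigma)$, where the argument $\Sigma$ means integration over all space. By absolute integrability, the result does not depend on how space is exhausted. In this section $\chi_R$ is the function equal to $1$ for $r\leq R$, equal to $0$ for $r\geq R+1$, and linear in $r$ in between.

\subsection{Global procedure}
\label{global}

Close both cavities by adding $\{r\geq L\}$ to $D$. The resulting operators $H^L$ have discrete spectra, and eq.~(\ref{fu}) gives the thermal energies $\Tr f(H^L)$. The global procedure is the thermodynamic limit
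\begin{equation}
U_{\tt global}:=\lim_{L\to\infty}\left[\Tr f(H^L_1)-\Tr f(H^L_0)\right].
\label{uglobal}
\end{equation}

The first bound in eq.~(\ref{uniform}) is uniform in $L$, since its constant does not depend on $D$. To evaluate eq.~(\ref{uglobal}) it is thus enough to show that $\Tr[\chi_Rf(H^L)\chi_R]\to\Tr[\chi_Rf(H)\chi_R]$ for fixed $R$.

The form domains increase with $L$, and their union is dense in $\cV$. Hence the resolvents converge strongly, and so does $f(H^L)$. Let $v_i$ and $\lambda_i\to\infty$ be the eigenfunctions and eigenvalues of the Laplacian in $\{r<R+2\}$, with the Neumann condition on $\partial\Sigma$ and the Dirichlet condition at $r=R+2$. Then
\[
\sum_i\lambda_i\langle\chi_Rv_i,f(H^L)\chi_Rv_i\rangle=\sum_k\left\|\nabla\left(\chi_Rf(H^L)^{1/2}e_k\right)\right\|^2 .
\]
The right hand side is bounded uniformly in $L$, by eq.~(\ref{weyl}) with $m=1$ and the exponential decay of $f$. So the series $\sum_i\langle\chi_Rv_i,f(H^L)\chi_Rv_i\rangle$ for the trace converges uniformly in $L$, and the limit may be taken term by term. This proves the first equality in
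\begin{equation}
U_{\tt global}=K^0_\rel(\Sigma)=\lim_{m\to0}K^m_\rel(\Sigma).
\label{globalk}
\end{equation}
The second follows from eq.~(\ref{uniform}) and section \ref{bounded}. In view of eq.~(\ref{x}), it remains to compute $X^0(\Sigma)$.

\subsection{\emph{m}$>$0}
\label{massive}

For $u$ in the domain of $H$,
\[
\int\chi_R\,d\cE_m[u]-\langle(H+m^2)u,\chi_Ru\rangle=-\int u\,\nabla\chi_R\cdot\nabla u\,dx .
\]
Sum this over $u=g(H+m^2)^{1/2}e_k$ and subtract the two cavities. For $R>6$ the right hand side can be evaluated as in eq.~(\ref{far}), with the result
\[
\int\chi_R\,dX^m=-\cM\Big(\sum_k\int h_k\nabla\chi_R\cdot\nabla h_k\,dx\Big)_\rel .
\]
Since $|h\nabla h|\leq(|\nabla h|^2+\kappa^2h^2)/2m$, eq.~(\ref{tail}) shows that this tends to zero as $R\to\infty$. Hence
\begin{equation}
X^m(\Sigma)=0,\qquad m>0 .
\label{virial}
\end{equation}
For a massive field, then, the integrated energy is $K^m_\rel(\Sigma)$ for every $\xi$. It tends to $U_{\tt global}$ as $m\to0$.

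\subsection{\emph{m}=0}
\label{massless}

By eqs.~(\ref{virial}) and (\ref{uniform}),
\begin{equation}
X^m(r\leq R)=-T\sigma^m_\rel(r>R)+O(1/R),
\label{balance}
\end{equation}
uniformly in $m$. As $m\to0$ the left hand side tends to $X^0(r\leq R)$. One must therefore find how much of $\sigma^\kappa$ escapes to infinity as $\kappa\to0$. It will now be shown, in three steps, that in each cavity
\begin{equation}
\lim_{R\to\infty}\ \limsup_{\kappa\to0}\ \left|\sigma^\kappa(r>R)-\nu\right|=0 .
\label{escape}
\end{equation}

\medskip
\noindent\emph{First step: a solution of bounded amplitude near the body loses no energy to infinity.} More precisely, for each $\epsilon>0$ there are $R$ and $\kappa_0$ such that
\begin{equation}
\cE_\kappa[h](r>R)\leq\epsilon\int_Ah^2dx\qquad\mbox{for all }\kappa\leq\kappa_0\mbox{ and }h\in\cH^\kappa .
\label{tight}
\end{equation}

Suppose that this fails for some $\epsilon$. Then there are $\kappa_n$ decreasing to $0$, $R_n\to\infty$ and $h_n\in\cH^{\kappa_n}$ such that
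\[
\int_Ah_n^2dx=1,\qquad \cE_{\kappa_n}[h_n](r>R_n)>\epsilon .
\]
The normalization is possible because, by eq.~(\ref{ims}), a solution that vanishes on $A$ vanishes for $r>3$.

Use eq.~(\ref{ims}) with a function rising between $r=1$ and $r=3/2$. It shows that the $h_n$ are bounded in $H^1$ on $\{3/2<r<4\}$. By Rellich's theorem, along a subsequence and on $\{2\leq r\leq3\}$, one has $h_n\to h$ in $L^2$ and $\nabla h_n\to\nabla h$ weakly.

Now let $\eta$ rise between $r=2$ and $r=3$, and put $I:=\int|\nabla\eta|^2h^2dx$. By eq.~(\ref{ims}), as $n\geq l\to\infty$,
\begin{align*}
a_{\kappa_n}(\eta h_n)&\to I,\\
a_{\kappa_n}(\eta h_l)&\leq a_{\kappa_l}(\eta h_l)\to I,\\
a_{\kappa_n}(\eta h_n,\eta h_l)&=\int\left[|\nabla\eta|^2h_nh_l+\eta\nabla\eta\cdot(h_n\nabla h_l-h_l\nabla h_n)\right]dx\to I .
\end{align*}
One can thus fix $l$ such that $a_{\kappa_n}(\eta h_n-\eta h_l)\leq\epsilon/4$ for all $n\geq l$. The triangle inequality in the region $r>R_n$ then gives
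\[
\sqrt\epsilon<\frac{\sqrt\epsilon}{2}+\cE_{\kappa_l}[h_l](r>R_n)^{1/2}.
\]
The last term tends to zero as $n\to\infty$. This contradiction proves eq.~(\ref{tight}).

\medskip
\noindent\emph{Second step: only recurrent components can contribute.} Summing eq.~(\ref{tight}) over the basis vectors other than the $\psi_\Omega$, and using eq.~(\ref{shell}), gives $\tilde\sigma^\kappa(r>R)\leq C\epsilon$. If $\Omega$ is transient, then $\langle b_\Omega,\psi_\Omega\rangle=c_\Omega(\kappa)^{1/2}$ stays bounded as $\kappa\to0$. By (i), $\int_A\psi_\Omega^2dx$ stays bounded too, and eq.~(\ref{tight}) applies again. None of these vectors contributes to the double limit in eq.~(\ref{escape}).

\medskip
\noindent\emph{Third step: a recurrent component contributes one unit if its volume is infinite, and none otherwise.} Let $\Omega$ be recurrent, and drop the subscript from $b$, $c$ and $\psi$. All integrals below are over $\Omega$, where $\mu=0$. The function $y:=\psi-\sqrt c$ satisfies $\langle b,y\rangle=0$ and $\|\nabla y\|\leq1$. By (i) and Rellich's theorem, the family of functions $y$ is precompact in $L^2$ on bounded sets.

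For each $v\in\cV$, as $\kappa\to0$,
\[
\int\nabla\psi\cdot\nabla v\,dx=\frac{\langle b,v\rangle}{\sqrt c}-\kappa^2\langle\psi,v\rangle\to0,
\]
because $c\to\infty$ and $\kappa\|\psi\|\leq1$. Since $\nabla\psi$ is bounded in $L^2$ and is itself the gradient of an element of $\cV$, it tends weakly to zero. Every limit point of $y$ is therefore a constant orthogonal to $b$. Hence $y\to0$ in $L^2$ on bounded sets.

Recurrence ensures that $\chi_Ry\in\cV$, and $a_\kappa(\psi,\chi_Ry)=\langle b,y\rangle/\sqrt c=0$. Written out, this identity reads
\begin{equation}
\int\chi_R\,d\cE_\kappa[\psi]=-\int y\,\nabla\chi_R\cdot\nabla\psi\,dx+\kappa^2c\int\chi_R\left(1+\frac{y}{\sqrt c}\right)dx .
\label{psienergy}
\end{equation}
The first term on the right tends to zero. By the spectral theorem $\kappa^2c\to\|P_0b\|^2=1/|\Omega|$, where $|\Omega|$ is the volume and $1/\infty=0$. So the left hand side of eq.~(\ref{psienergy}) tends to $|\Omega|^{-1}\int\chi_R\,dx$.

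Recall that $\cE_\kappa[\psi](\Sigma)=1$. If $|\Omega|=\infty$, then for every $R$ this whole unit moves beyond $r=R$ as $\kappa\to0$. If $|\Omega|<\infty$, the part that remains beyond $r=R$ tends to zero as $R\to\infty$. This completes the proof of eq.~(\ref{escape}).

\medskip
Letting $m\to0$ and then $R\to\infty$ in eq.~(\ref{balance}) now gives
\begin{equation}
X^0(\Sigma)=(\nu_0-\nu_1)\,T .
\label{index}
\end{equation}
Combining eqs.~(\ref{x}), (\ref{globalk}) and (\ref{index}), one arrives at the main result. \emph{For any two cavities as in section \ref{review} that coincide outside compact cores, and for any $T>0$, the change in the massless thermal energy density is absolutely integrable, the limit in eq.~(\ref{uglobal}) exists, and}
\begin{equation}
\boxed{\;U_{\tt local}=U_{\tt global}+\left(\frac12-2\xi\right)(\nu_0-\nu_1)\,T .\;}
\label{main}
\end{equation}
The two procedures agree if and only if $\xi=1/4$ or $\nu_0=\nu_1$.

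\subsection{\emph{N}=2}
\label{n2}

The line is recurrent, so $\nu_0=1$. A Dirichlet point makes it transient, and $\nu_1=0$. A Neumann point cuts it into two recurrent half-lines, and $\nu_1=2$. The method of images and Fourier inversion give
\begin{equation}
K^m_\rel(\Sigma)=\mp\int_{-\infty}^\infty dx\int_{-\infty}^\infty\frac{dk}{2\pi}\,f(k^2+m^2)e^{2ikx}=\mp\frac12f(m^2),
\label{point}
\end{equation}
so that $U_{\tt global}=\mp T/2$. Then eq.~(\ref{main}) yields
\[
U_{\tt local}=\mp\frac T2\pm\left(\frac12-2\xi\right)T=\mp2\xi T .
\]
Half of this lies on each side of the wall, which is eq.~(\ref{moreira}). One also sees that any Robin wall with $\gamma>0$, and any nonzero soft wall, produces exactly the same dependence on $\xi$ as a Dirichlet wall.

In ref.~\cite{mor18} the global result was matched with $\xi=1/4$ for Dirichlet and $\xi=-1/4$ for Neumann. The Neumann value comes from a formula for the interval that omits the constant mode. When its energy $T$ is restored, both values become $1/4$, as eq.~(\ref{main}) requires.

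A bounded interval has $\nu=0$, and its total energy does not depend on $\xi$. The $\xi$-dependent total that ref.~\cite{mor20} obtains from one of two orders of summing the images does not occur for the Bose mode sums of eq.~(\ref{kw}).

\subsection{\emph{N}$>$2}
\label{nlarger}

\noindent\emph{Bodies in Minkowski spacetime.} The space $\mathbb{R}^{N-1}$ is recurrent exactly when $N\leq3$ \cite{gri99}. When $N=3$, any compact Dirichlet set of positive capacity gives $\nu_0-\nu_1=1$; a short segment is enough. The same holds for any body with $\gamma>0$ on its outer wall, and for any nonzero soft body. In all these cases
\begin{equation}
U_{\tt local}=U_{\tt global}+\left(\frac12-2\xi\right)T,
\label{planar}
\end{equation}
whatever the number, shapes and sizes of the bodies. Neumann bodies leave the exterior recurrent and produce no such term.

The Dirichlet disc of radius $\varrho_0$ provides a check. Let $\varrho$ be the polar radius. By the method of images, as $\kappa\to0$ the function $G^\kappa_\rel(x,x)$ tends to $(2\pi)^{-1}\ln(\varrho^2-\varrho_0^2)$, apart from a $\kappa$-dependent constant. The density of $\sigma^\kappa_\rel$ is $\frac12\Delta G^\kappa_\rel(x,x)$, and $G^\kappa_\rel$ decays exponentially for $\kappa>0$. Gauss's theorem then gives
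\[
\lim_{\kappa\to0}\sigma^\kappa_\rel(\varrho>R)=-\frac{R^2}{R^2-\varrho_0^2}.
\]
This tends to $-1=\nu_1-\nu_0$ as $R\to\infty$, in agreement with eq.~(\ref{escape}).

When $N\geq4$, the exterior of a bounded body is transient. Otherwise its functions $w_n$ could be replaced by $\chi_R+(1-\chi_R)w_n$, and these would make $\mathbb{R}^{N-1}$ recurrent. Thus $\nu_0=\nu_1=0$, and the two procedures agree for every body and every $\xi$.

\medskip
\noindent\emph{Bodies in guides.} Let $S$ be compact and connected, either without boundary or with Neumann walls. For $q\geq1$, the product $\mathbb{R}^q\times S$ is recurrent exactly when $q\leq2$, since only the constant mode of $S$ can make eq.~(\ref{comega}) diverge. So eq.~(\ref{planar}) holds in every dimension for a Dirichlet body in such a space with $q=1$ or $2$. When $N=4$, this covers a Neumann pipe of any cross section, the region between two Neumann plates, and space with one or two compact directions.

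It holds also in a Neumann horn of infinite volume whose cross-sectional area ${\cal A}(x)$ obeys $\int^\infty dx/{\cal A}=\infty$, such as the interior of a paraboloid in $\mathbb{R}^3$. Indeed, a function of $x$ alone can fall from $1$ to $0$ between $x_1$ and $x_2$ with $a_0=(\int_{x_1}^{x_2}dx/{\cal A})^{-1}$, which can be made arbitrarily small.

The difference $\nu_0-\nu_1$ can be any integer. A junction of $n$ semi-infinite Neumann pipes has $\nu=1$. Sealing each pipe with a Neumann partition gives $\nu=n$, and sealing each with a Dirichlet partition gives $\nu=0$.

\medskip
\noindent\emph{Infinitely extended walls.} Finally, replace both cavities by their products with $\mathbb{R}^q$, $q\geq1$. The body becomes an infinite cylinder of arbitrary cross section. The momentum ${\bf k}$ along $\mathbb{R}^q$ acts as a mass, so the energy per unit volume of $\mathbb{R}^q$ is the integral of $U^{|{\bf k}|}_\rel$ over $d^qk/(2\pi)^q$.

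By eqs.~(\ref{localbound}), (\ref{tail}) and (\ref{far}), the total variation of $U^m_\rel$ is bounded in $m$ and decays faster than any power of $m$. The integrations over space and over ${\bf k}$ can thus be exchanged, and eq.~(\ref{virial}) gives
\begin{equation}
\frac{U_{\tt local}}{\mbox{volume of }\mathbb{R}^q}=\int\frac{d^qk}{(2\pi)^q}\,K^{|{\bf k}|}_\rel(\Sigma).
\label{extended}
\end{equation}
The term in $\xi$ has disappeared because it is confined to ${\bf k}=0$, a set of measure zero. For the plane wall one takes $q=N-2$ and uses eq.~(\ref{point}). The energy per unit area on each side is then
\[
\mp\frac14\int\frac{d^{N-2}k}{(2\pi)^{N-2}}f({\bf k}^2)
=\mp\frac14\,\frac{N-2}{\pi^{(N-1)/2}}\,\Gamma\left(\frac{N-1}{2}\right)\zeta(N-1)\,T^{N-1},
\]
which is the result of ref.~\cite{mor18} for $N>2$.

\section{Other thermodynamic quantities}
\label{other}

Put $\alpha:=(1/2-2\xi)(\nu_0-\nu_1)$. By eq.~(\ref{main}), the local heat capacity exceeds the global one by the constant $\alpha$ at all temperatures. Integrating eq.~(\ref{fu}) and using $S=-\partial F/\partial T$ gives
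\begin{equation}
F_{\tt local}=F_{\tt global}-\alpha T\ln(T\ell),\qquad
S_{\tt local}=S_{\tt global}+\alpha\left[\ln(T\ell)+1\right].
\label{fs}
\end{equation}
For $\alpha\neq0$ the length $\ell$ is the constant of integration. Logarithms of this form were found for $N=2$ in ref.~\cite{mor18}.

The number $\alpha$ does not change when bodies are moved or deformed, as long as $\nu_1$ stays the same. If $\ell$ is held fixed, the two free energies therefore give the same forces. On the other hand, when $\alpha\neq0$ the two entropies cannot both have a finite limit as $T\to0$.

The stresses are affected too. In flat spacetime the part of $\langle T^{ij}\rangle$ that depends on $\xi$ is $\xi(\delta^{ij}\Delta-\partial^i\partial^j)\langle\phi^2\rangle$. Its trace is $(N-2)\xi\Delta\langle\phi^2\rangle$. For Dirichlet and Neumann walls, eq.~(\ref{index}) then gives
\begin{equation}
\int\frac{\partial}{\partial\xi}\sum_i\langle T^{ii}\rangle_\rel\,dx=2(N-2)(\nu_0-\nu_1)\,T .
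\label{stresses}
\end{equation}
This vanishes when $N=2$, consistently with the $\xi$-independent pressure of ref.~\cite{mor18}. It does not vanish for a Dirichlet body in the plane or in the recurrent guides of section \ref{nlarger}.

\section{Conclusion}
\label{conclusion}

The local and global internal energies of massless scalar radiation have been compared for arbitrary bounded bodies in arbitrary cavities. Their difference, eq.~(\ref{main}), is $(1/2-2\xi)T$ times an integer. The property that decides whether $\xi$ survives integration over space is recurrence. The case $N=2$ stood out in ref.~\cite{mor18} because the walls there were infinite planes, and an infinite flat direction removes the effect.

The derivation also shows where the discrepancy comes from. For any $m>0$ the divergence $-\xi\Delta\langle\phi^2\rangle$, together with the Robin surface term, integrates to zero. As $m\to0$, each recurrent component of infinite volume carries one static mode, eq.~(\ref{psi}), whose share $(1/2-2\xi)T$ of the energy moves off to infinity. Integrating before taking the massless limit counts this share, and integrating afterwards does not.

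Three matters lie outside this analysis: the vacuum energy, attractive walls ($\gamma<0$ or $V<0$), and unbounded walls without translation invariance, such as the tip of a cone.

\end{document}
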